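\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{esint}

\title[Sharp bounds for the extension of bmo functions]{Sharp bounds for the extension of bmo functions from locally uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\R}^n}
\newcommand{\ed}{{(\epsilon,\delta)}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\bmo}{{\rm bmo}}
\newcommand{\bmolo}{{\bmo_\lambda(\Omega)}}
\newcommand{\Elin}{E^{\rm lin}}
\newcommand{\kl}{k_\lambda}
\newcommand{\hl}{h_\lambda}
\newcommand{\Zl}{Z_\lambda}
\newcommand{\Ll}{\mathcal{L}_\lambda}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
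\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Butaev and Dafni showed that the extension domains for $\bmo$ are the $\ed$-domains. We find the optimal quantitative form of both implications. An $\ed$-domain in $\Rn$ has a linear extension operator of norm at most $C\epsilon^{-n}$, and an extension operator of norm $K$ forces the $\ed$ condition with $\epsilon=e^{-CK}$. We also determine all scales at which extension is possible, and give a geometric formula, exact up to dimensional constants, for the best extension constant $K$ of an arbitrary domain. In the plane a linear operator attains the order $K$. In higher dimensions a linear operator attains $K\sqrt{\log (2+K)}$, and this cannot be improved.
\end{abstract}

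\maketitle

\section{Introduction}
Let $\Omega\subsetneq\Rn$, $n\ge2$, be a domain. For several function spaces it is known which geometric conditions on $\Omega$ allow every function on $\Omega$ to be extended to $\Rn$ with control of the norm. A finer question is how the geometry determines the size of the best extension. We answer it for functions of bounded mean oscillation.

For $0<\lambda\le\infty$, the space $\bmolo$ consists of the real functions $f\in L^1_{\rm loc}(\Omega)$ with
\[
\|f\|_\bmolo:=\sup_{Q\subset\Omega,\ \ell(Q)<\lambda}\fint_Q|f-f_Q|+\sup_{Q\subset\Omega,\ \ell(Q)\ge\lambda}|f|_Q<\infty .
\]
Cubes are closed with sides parallel to the axes, $\ell(Q)$ is the sidelength, $f_Q$ is the mean of $f$ on $Q$, and an empty supremum is zero. Thus $\bmo_\infty=\BMO$, and $\bmo_1(\Rn)$ is the space $\bmo(\Rn)$ of Goldberg \cite{goldberg}.

Following Jones \cite{jones2}, we call $\Omega$ an \emph{$\ed$-domain}, where $0<\epsilon\le1$ and $0<\delta\le\infty$, if any distinct $x,y\in\Omega$ with $|x-y|<\delta$ are joined by a curve $\gamma\subset\Omega$ such that
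\begin{equation}\label{jones}
|\gamma|\le\frac{|x-y|}{\epsilon}\qquad\text{and}\qquad d(z)\ge\epsilon\,\frac{|z-x||z-y|}{|x-y|}\quad\text{for } z\in\gamma .
\end{equation}
Here $|\gamma|$ is the length of $\gamma$ and $d(z)=\dist(z,\partial\Omega)$. By the work of Jones \cite{jones1} and of Gehring and Osgood \cite{GO}, the extension domains for $\BMO$ are the uniform domains, which correspond to $\delta=\infty$. Butaev and Dafni identified the $\ed$-domains with the locally uniform domains and settled the nonhomogeneous case.

\begin{known}[Butaev--Dafni \cite{BD}]\label{thmBD}
If $\Omega$ is an $\ed$-domain, $\delta<\infty$ and $\lambda\le \epsilon^2\delta/(320n(1+\sqrt n\epsilon))$, then there is a bounded linear extension operator from $\bmolo$ to $\bmo(\Rn)$. If for some $\lambda$ there is a bounded extension operator from $\bmolo$ to $\BMO(\Rn)$, then $\Omega$ is an $\ed$-domain for some $\epsilon$ and $\delta$.
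\end{known}

The same authors later treated vanishing mean oscillation, with the same restriction on $\lambda$ \cite{BD2}. Extension theorems for related local spaces are due to Giga and Gu \cite{GG} and to Gu \cite{Gu}. The norm of the operator in Theorem~\ref{thmBD} is bounded in \cite{BD} by an unspecified function of the parameters. In the converse, if the operator has large norm $K$, the proof there yields $\epsilon=\exp(-CK^2)$ and $\delta=\lambda\exp(-CK^2\log K)$.

For $0<\lambda\le\mu\le\infty$, let $E_{\lambda,\mu}(\Omega)\in(0,\infty]$ be the infimum of all $K$ such that every $f\in\bmolo$ has an extension $F$ with
\[
\|F\|_{\bmo_\mu(\Rn)}\le K\|f\|_\bmolo .
\]
Let $\Elin_{\lambda,\mu}(\Omega)$ be the same infimum when $F$ is required to depend linearly on $f$. Throughout the paper, $c$, $C$ and the constants implicit in $\lesssim$ and $\approx$ are positive and depend only on $n$. Since $\|F\|_{\bmo_{\mu'}}\le3\|F\|_{\bmo_\mu}$ for $\mu\le\mu'$, we have $E_{\lambda,\infty}\lesssim E_{\lambda,\mu}$. Our main result is the following.

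\begin{theorem}\label{main}
Let $\Omega\subsetneq\Rn$ be a domain and $0<\lambda\le\infty$.
\begin{enumerate}
\item[(i)] If $\Omega$ is an $\ed$-domain, with $\delta\le\diam\Omega$ or $\delta=\infty$, and if $\lambda\le\epsilon\delta/(7\sqrt n)$, then
\[
\Elin_{\lambda,\delta}(\Omega)\le C\epsilon^{-n}.
\]
\item[(ii)] If $K=E_{\lambda,\infty}(\Omega)<\infty$, then $\Omega$ is an $(e^{-CK},\lambda e^{-CK})$-domain.
\item[(iii)] Let $\lambda<\infty$. There is a bounded extension operator from $\bmolo$ to $\bmo(\Rn)$ if and only if $\Omega$ is an $\ed$-domain for some $\epsilon,\delta$ and, for some $R<\infty$, every point of $\Omega$ can be joined in $\Omega$, by a curve of length at most $R$, to the center of a cube $Q\subset\Omega$ with $\ell(Q)=\lambda$. The operator can then be chosen linear.
\end{enumerate}
Apart from the values of the dimensional constants, the bound $\epsilon^{-n}$ and the threshold $\epsilon\delta$ in {\rm(i)} and both exponentials in {\rm(ii)} are optimal.
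\end{theorem}

The case $\lambda=\delta=\infty$ gives the sharp form of Jones' theorem for $\BMO$, which also appears to be new.

Since the extension constant can be as small as $\log(1/\epsilon)$ and as large as $\epsilon^{-n}$, it is not determined by $\epsilon$. The quantity which does determine it is the following. Let $k$ be the quasihyperbolic metric of $\Omega$ and let $\Zl$ be the set of centers of the cubes $Q\subset\Omega$ with $\ell(Q)=\lambda$. Put
\[
\hl(x)=k(x,\Zl),\qquad \kl(x,y)=\min\{k(x,y),\ \hl(x)+\hl(y)\}.
\]
If $\Zl$ is empty, in particular if $\lambda=\infty$, then $\hl=\infty$ and $\kl=k$. The distance between two sets always means the infimum of the distances between their points.

\begin{definition}
$\Gamma_{\lambda,\mu}(\Omega)$ is the least $K\in[1,\infty]$ such that, for all cubes $Q\subset\Rn$ and all sets $A,B\subset Q\cap\Omega$ of positive measure,
\begin{align}
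\kl(A,B)&\le K\log\frac{e|Q|^2}{|A||B|},\label{G1}\\
\inf_A\hl&\le K\log\frac{e|Q|}{|A|}\qquad\text{if }\ell(Q)\ge\mu.\label{G2}
\end{align}
\end{definition}

\begin{theorem}\label{formula}
For every domain $\Omega\subsetneq\Rn$ and all $0<\lambda\le\mu\le\infty$,
\[
E_{\lambda,\mu}(\Omega)\approx\Gamma_{\lambda,\mu}(\Omega).
\]
\end{theorem}

Qualitatively, linear and nonlinear extension are equivalent. Whether they are also equivalent quantitatively depends on the dimension.

\begin{theorem}\label{linear}
Let $0<\lambda\le\mu\le\infty$, and write $E=E_{\lambda,\mu}(\Omega)$ and $\Elin=\Elin_{\lambda,\mu}(\Omega)$. Then
\[
\Elin\lesssim E\quad\text{if } n=2,\qquad\qquad \Elin\lesssim E\sqrt{\log(2+E)}\quad\text{if } n\ge3 .
\]
For every $n\ge3$ and every $\lambda=\mu\in(0,\infty]$ there are bounded domains with arbitrarily large finite $E$ and $\Elin\gtrsim E\sqrt{\log(2+E)}$.
\end{theorem}

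In Section~\ref{sec-geod} we prove a sharp local version of a theorem of Gehring and Osgood. As in \cite{GO,BD}, geodesics are cut where the distance to the boundary doubles. The gain comes from estimating all the pieces together. Section~\ref{sec-nec} deduces Theorem~\ref{main}(ii) and the lower bound in Theorem~\ref{formula}.

The extension operators are built in Section~\ref{sec-ext}. In place of the reflection of Whitney cubes used in \cite{jones1,BD}, we use stopping times. For a single function this amounts to Wolff's description of the restrictions of $\BMO$ functions (see \cite[Chapter IV]{GCRF} and Holden \cite{holden}), which is closely related to the distance theorem of Garnett and Jones \cite{GJ1}. Conditions on the densities of two sets, like \eqref{G1}, occur in \cite{GJ1} and in Gotoh's work on composition operators \cite{gotoh2}. To obtain linear operators we run the construction in a Banach space. The planar case rests on a covering theorem of J{\o}rgensen and Lang \cite{JL}, which builds on work of Fujiwara and Papasoglu \cite{FP}. Its use here is in the spirit of Rabinovich \cite{rab}.

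Section~\ref{sec-ed} proves parts (i) and (iii) of Theorem~\ref{main}. Its main estimate is a sharp form of the exponential integrability of the quasihyperbolic metric, a property studied by Smith and Stegenga \cite{SS} and, in connection with $\BMO$, by Gotoh \cite{gotoh1}. All the examples showing optimality are in Section~\ref{sec-ex}.

\section{Quasihyperbolic geodesics}\label{sec-geod}

\subsection{The quasihyperbolic metric at scale $\lambda$}
Balls $B(x,r)$ are open, and $aQ$ is the cube concentric with $Q$ of sidelength $a\ell(Q)$. Recall that $k(x,y)=\inf\int_\gamma ds/d$, where the infimum is over curves joining $x$ to $y$ in $\Omega$. It is attained by a \emph{geodesic}, and closed $k$-balls are compact \cite{GP,GO}. Integration along a segment gives
\begin{equation}\label{ball}
k(x,y)\le1\quad\text{if }|x-y|\le d(x)/2 .
\end{equation}
If $P\subset\Omega$ is open and convex, $x\in P$ and $B(z,s)\subset P$, then the concavity of $\dist(\cdot,\partial P)$ on $[x,z]$ gives in the same way
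\begin{equation}\label{convex}
k(x,z)\lesssim\frac{|x-z|}{s}\log\Big(2+\frac{s}{\dist(x,\partial P)}\Big).
\end{equation}

The function $\kl$ satisfies the triangle inequality, and
\[
\{x\in\Omega: d(x)>\sqrt n\lambda/2\}\subset\Zl\subset\{x\in\Omega:d(x)>\lambda/2\}.
\]
We call a geodesic from $x$ to $y$ \emph{tight} if $\kl(x,y)=k(x,y)$. By the triangle inequality, subarcs of tight geodesics are tight. When $\Zl\ne\varnothing$, we denote by $\gamma_x$ a geodesic from $x$ to a $k$-nearest point of $\overline{\Zl}$. It is tight, and unless it is a single point, $d\le\sqrt n\lambda/2$ along it.

In the rest of this section we assume that, for some $K\ge1$,
\begin{equation}\label{H}
\kl(x,y)\le K\Big[1+\log\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big)\Big],\qquad x,y\in\Omega .
\end{equation}

\begin{lem}\label{length}
Every tight geodesic $\gamma$ satisfies $|\gamma|\lesssim K^2\max_\gamma d$. In particular, $|\gamma_x|\lesssim K^2\lambda$.
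\end{lem}

\begin{proof}
Suppose first that $d\le r$ on $\gamma$ and $d\ge r/2$ at both endpoints. Then $t=|\gamma|/r$ satisfies $t\le\int_\gamma ds/d\le K(1+\log(1+2t))$, so $t\lesssim K^2$.

In general, cut $\gamma$ at a point $p$ where $d$ attains its maximum $D$. On the part from an endpoint $x$ to $p$, let $x_i$ be the first point with $d(x_i)\ge2^{-i}D$. Thus $x_i=x$ for large $i$. The special case applies to the arc from $x_0$ to $p$ with $r=D$, and to each nontrivial arc from $x_{i+1}$ to $x_i$ with $r=2^{-i}D$. Summation completes the proof.
\end{proof}

\begin{lem}\label{plump}
For every cube $Q$ with $|Q\cap\Omega|>0$ there is an open set $B\subset CQ\cap\Omega$ of $\kl$-diameter at most $2$ such that $|Q\cap\Omega|\lesssim K^{2n}|B|$.
\end{lem}

\begin{proof}
Let $D=\diam(Q\cap\Omega)$. If some tight geodesic starting in $Q\cap\Omega$ has length $D/2$, then by Lemma~\ref{length} it contains a point $z$ with $d(z)\ge2cD/K^2$. We then take $B=B(z,cD/K^2)$.

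Otherwise not all geodesics are tight, so $\Zl\ne\varnothing$. Put $s=\min\{D,\lambda/4\}$. For $x\in Q\cap\Omega$, the endpoint $z_x\in\overline{\Zl}$ of $\gamma_x$ satisfies $|x-z_x|\le\min\{D,CK^2\lambda\}\lesssim K^2s$. Let $B$ be the union of a maximal disjoint family of the balls $B(z_x,s)$. These balls, dilated by $CK^2$, cover $Q\cap\Omega$, and $\hl\le1$ on $B$ by \eqref{ball}.
\end{proof}

\subsection{A sharp Gehring--Osgood theorem}

\begin{theorem}\label{GOsharp}
If \eqref{H} holds, then $\Omega$ is an $(e^{-CK},\lambda e^{-CK})$-domain.
\end{theorem}

The proof uses the following counting lemma twice.

\begin{lem}\label{count}
Suppose that, for $1\le i\le N$, we have $1\le t_i\lesssim K^2$ and
\[
U_i:=t_1+\dots+t_i\le2t_i+2K(1+\log(2+t_i)).
\]
Then $N\lesssim K$.
\end{lem}

\begin{proof}
Since $U_N\lesssim K^2$, at most $CK$ indices have $t_i>K$. For every other index, $U_i\le2K(2+\log(3t_i))$, that is, $t_ie^{-U_i/(2K)}\ge1/(3e^2)$. There are at most $CK$ of these as well, because
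\[
\sum_i t_ie^{-U_i/(2K)}\le\int_0^\infty e^{-s/(2K)}\,ds=2K. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GOsharp}]
\emph{Step 1.} We claim that if $z$ lies on a tight geodesic from $v$ to $v'$, then
\begin{equation}\label{dip}
\min\{d(v),d(v')\}\le e^{CK}d(z).
\end{equation}
Put $r_i=2^id(z)$ and suppose that $r_N\le\min\{d(v),d(v')\}$, where $N\ge1$. For $1\le i\le N$, let $\gamma_i$ be the smallest subarc containing $z$ with $d=r_i$ at both ends, and let $t_i=|\gamma_i|/r_i$. Since $d$ is $1$-Lipschitz, $t_i\ge1$. Since $d\le r_i$ on $\gamma_i$, we have $t_i\lesssim K^2$ by Lemma~\ref{length}, and also $\sum_j\chi_{\gamma_j}/r_j\le2/d$. Hence
\[
t_1+\dots+t_i\le2\int_{\gamma_i}\frac{ds}{d}\le2K(1+\log(1+t_i)).
\]
Lemma~\ref{count} gives $N\lesssim K$, which proves \eqref{dip}.

\emph{Step 2.} Let $x,y\in\Omega$ and $r=|x-y|>0$. If $d(x)\ge2r$ or $d(y)\ge2r$, the segment $[x,y]$ satisfies \eqref{jones} with $\epsilon=1$. So assume $d(x),d(y)<2r$.

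We define tight geodesics $\alpha$ from $x$ to a point $p$ and $\beta$ from $y$ to a point $q$. If $\kl(x,y)=k(x,y)$, we obtain them by cutting a geodesic from $x$ to $y$ at a point $p=q$ where $d$ is largest. Otherwise we take $\alpha=\gamma_x$ and $\beta=\gamma_y$. In both cases $\kl(x,y)=k(x,p)+k(y,q)$, so the triangle inequality gives
\begin{equation}\label{rest}
k(x',p)+k(y',q)\le\kl(x',y'),\qquad x'\in\alpha,\ y'\in\beta .
\end{equation}

Put $r_i=2^{i+1}r$ and suppose that $r_N\le\min\{d(p),d(q)\}$, where $N\ge1$. For $1\le i\le N$, let $x_i\in\alpha$ and $y_i\in\beta$ be the first points where $d=r_i$. Let $\ell_i$ be the total length of the arcs from $x$ to $x_i$ and from $y$ to $y_i$, and put $t_i=\ell_i/r_i$. Again $1\le t_i\lesssim K^2$. As in Step 1, using \eqref{rest} and $|x_i-y_i|\le\ell_i+r$, we get
\[
\sum_{j=i}^Nt_j-2t_i\le\sum_{j=i}^N\frac{\ell_j-\ell_i}{r_j}\le2\kl(x_i,y_i)\le2K(1+\log(2+t_i)).
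\]
Lemma~\ref{count}, applied to the $t_i$ in reverse order, gives $N\lesssim K$. Therefore
\begin{equation}\label{top}
\min\{d(p),d(q)\}\le e^{CK}r .
\end{equation}

\emph{Step 3.} Suppose in addition that $r<\lambda e^{-CK}/2$. By \eqref{top}, $p$ and $q$ cannot both lie in $\overline{\Zl}$. So $\gamma=\alpha\cup\beta$ is a tight geodesic from $x$ to $y$, and $|\gamma|\le e^{CK}r$ by \eqref{top} and Lemma~\ref{length}. Let $z\in\alpha$. By \eqref{dip} with $v'=p$, we have $d\le e^{CK}d(z)$ on the arc from $x$ to $z$. Lemma~\ref{length} then gives $|z-x|\le e^{CK}d(z)$. Since $|z-y|\le|\gamma|$, it follows that $|z-x||z-y|/r\le e^{CK}d(z)$. The case $z\in\beta$ is symmetric.
\end{proof}

\section{Necessary conditions for extension}\label{sec-nec}

\subsection{Reduction to Lipschitz functions}
Let $\Lip(u)$ be the Lipschitz constant of $u:\Omega\to\R$ with respect to $k$. For locally Lipschitz $u$ it equals $\|d\,|\nabla u|\|_\infty$. Let $\Ll$ be the space of all $u$ with $\Lip(u)<\infty$ that vanish on $\Zl$. If $u\in\Ll$ and $\Lip(u)\le1$, then $|u(x)-u(y)|\le\kl(x,y)$ and $|u|\le\hl$.

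The next lemma shows that, in both the linear and the nonlinear problem, only functions in $\Ll$ need to be extended. Part (a) is the observation on which the necessity proofs in \cite{jones1,BD} are based.

\begin{lem}\label{reduce}
{\rm(a)} If $u\in\Ll$, then $\|u\|_\bmolo\lesssim\Lip(u)$.

{\rm(b)} There is a linear map $S:\bmolo\to\Ll$ such that
\[
\Lip(Sf)+\|(f-Sf)\chi_\Omega\|_{\bmo_\lambda(\Rn)}\lesssim\|f\|_\bmolo .
\]
\end{lem}

\begin{proof}
(a) If $Q\subset\Omega$ has center $z$, then $\fint_Qk(x,z)\,dx\lesssim1$ by \eqref{convex}. Moreover, $u(z)=0$ if $\ell(Q)\ge\lambda$.

(b) Let $\{W_j\}$ be a Whitney decomposition of $\Omega$ and $\{\varphi_j\}$ the associated partition of unity. Define
\[
v=\sum_jf_{W_j}\varphi_j,\qquad Sf=v\min\{1,\hl\}.
\]
Suppose $\|f\|_\bmolo\le1$. For adjacent cubes, $|f_{W_i}-f_{W_j}|\lesssim1$ by \cite[Lemma 2.2]{jones1}. Hence $\Lip(v)\lesssim1$ and $|f-v|_{W_j}\lesssim1$.

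If $z\in\Zl\cap W_j$, the cube $Q$ with center $z$ and sidelength $\max\{\lambda,d(z)/\sqrt n\}$ lies in $\Omega$, and $|Q|\approx|Q\cap W_j|\approx|W_j|$. As $|f|_Q\le1$, we get $|f_{W_j}|\lesssim1$ and $|v(z)|\lesssim1$. Thus $|v|\lesssim1$ on $\{\hl\le1\}$. It follows that $Sf\in\Ll$, $\Lip(Sf)\lesssim1$ and $|Sf-v|\lesssim1$.

Let $g=(f-Sf)\chi_\Omega$. On cubes contained in $\Omega$, the required bounds for $g$ follow from (a). If $Q\not\subset\Omega$, then every $W_j$ meeting $Q$ lies in $CQ$, so $|g|_{W_j}\lesssim1$ implies $|g|_Q\lesssim1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}
We use the John--Nirenberg inequality in the following form. If $F$ has mean oscillation at most $1$ on all dyadic subcubes of $Q$, then for every $A\subset Q$ of positive measure,
\begin{equation}\label{JN}
\fint_A|F-F_Q|\lesssim\log\frac{e|Q|}{|A|}.
\end{equation}

\begin{prop}\label{nec}
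We have $\Gamma_{\lambda,\mu}(\Omega)\lesssim E_{\lambda,\mu}(\Omega)$, and \eqref{H} holds with $K=C\,\Gamma_{\lambda,\mu}(\Omega)$.
\end{prop}

\begin{proof}
Let $E=E_{\lambda,\mu}(\Omega)<\infty$. A function equal to $\pm1$ on the two halves of a small cube in $\Omega$, and to zero elsewhere, shows that $E\gtrsim1$.

Given $Q$, $A$ and $B$, let $u=\kl(\cdot,A)$. This function is constant on $\Zl$ and $\Lip(u)\le1$. By Lemma~\ref{reduce}(a), it has an extension with $\BMO$ norm $\lesssim E$. Since $u=0$ on $A$ and $u\ge\kl(A,B)$ on $B$, \eqref{JN} gives \eqref{G1} with constant $CE$.

If $\mu<\infty$, then $\Zl\ne\varnothing$, since otherwise the function $1$ would have norm zero in $\bmolo$. So $\hl\in\Ll$, and it has an extension $F$ with $\|F\|_{\bmo_\mu(\Rn)}\lesssim E$. Now \eqref{JN} gives \eqref{G2}.

For the second assertion, let $s=\min\{d(x),d(y)\}$. Apply \eqref{G1} to $A=B(x,s/2)$, $B=B(y,s/2)$ and a cube of sidelength $|x-y|+s$, and use \eqref{ball}.
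\end{proof}

Theorem~\ref{main}(ii) follows from Proposition~\ref{nec} and Theorem~\ref{GOsharp}.

\section{Construction of extension operators}\label{sec-ext}

\subsection{Dyadic extension of vector-valued functions}
Let $G\subset\Rn$ be measurable, let $X$ be a real Banach space, and let $\phi:G\to X$ be Bochner integrable on bounded subsets of $G$. Write $\rho(Q)=|Q\cap G|/|Q|$, and let $m_Q$ be the mean of $\phi$ on $Q\cap G$, with $m_Q=0$ if $\rho(Q)=0$. For a scalar or $X$-valued function $g$, put
\[
I_Q(g)=\frac1{|Q|}\int_{Q\cap G}e^{\|g\|}.
\]
Since $\|m_Q-a\|\le\fint_{Q\cap G}\|\phi-a\|$, Jensen's inequality gives
\begin{equation}\label{jensen}
I_Q\big((\phi-m_Q)/2\big)\le I_Q(\phi-a),\qquad a\in X .
\end{equation}
Also, for $p>1$,
\begin{equation}\label{tail}
|\{x\in Q\cap G:\|g\|>t\}|\le Ne^{-t}|Q|\ \text{ for all } t>0\quad\Longrightarrow\quad I_Q(g/p)\le1+\frac N{p-1}.
\end{equation}

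Fix a cube $Q_0$. In this subsection all cubes are dyadic subcubes of $Q_0$, and $\hat Q$ is the parent of $Q$. For $F:Q_0\to\R$ and $\Phi:Q_0\to X$, set
\[
\|F\|_*=|F|_{Q_0}+\sup_Q\fint_Q|F-F_Q|,\qquad \|\Phi\|_*=\sup_{\xi\in X^*,\ \|\xi\|\le1}\|\xi\circ\Phi\|_* .
\]
A family of cubes is \emph{sparse} if the members strictly contained in any member $S$ cover at most half of $S$. Almost every point then lies in only finitely many members.

\begin{lem}\label{sparse}
For each $S$ in a sparse family, let $g_S$ be a real function which vanishes off $S$ and is constant on every member strictly contained in $S$. Suppose that $|g_S|_S\le1$ and that $g_S$ has mean oscillation at most $1$ on all subcubes of $S$. Then $\|\sum_Sg_S\|_*\lesssim1$.
\end{lem}

\begin{proof}
Fix $Q$. The terms with $S\subset Q$ have total $L^1$ norm at most $2|Q|$. The terms with $S\supsetneq Q$ are constant on $Q$, except possibly the one with the smallest $S$.
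\end{proof}

The first extension lemma is a dyadic, vector-valued form of Wolff's theorem.

\begin{lem}\label{lemA}
Suppose that $I_{Q_0}(\phi)\le4$ and $\inf_{a\in X}I_Q(\phi-a)\le4$ for all $Q$. Then $\phi|_{G\cap Q_0}$ has an extension $\Phi$ to $Q_0$ with $\|\Phi\|_*\lesssim1$.
\end{lem}

\begin{proof}
Put $J(Q,a)=I_Q((\phi-a)/8)$ and define $L$ by $e^{L/24}=10\cdot2^n$. We construct a sparse family of cubes $S$ and vectors $a_S$ with $J(S,a_S)\le5$, starting from $S=Q_0$ and $a_{Q_0}=0$.

Given $S$ and $a=a_S$, the successors of $S$ are the maximal cubes $P\subset S$ with $J(P,a)>10$. They cover at most half of $S$ and satisfy $J(P,a)\le10\cdot2^n$. Let $D=\|a-m_P\|$. If $D\le L$, put $a_P=m_P$, so that $J(P,a_P)\le4$ by \eqref{jensen}. If $D>L$, put
\[
a_P=a+\frac LD(m_P-a).
\]
At points where $\|\phi-m_P\|\le D/3$ we have $\|\phi-a\|\ge2D/3$, and convexity of the norm gives $\|\phi-a_P\|\le\|\phi-a\|-L/3$. At all other points, $\|\phi-a_P\|\le4\|\phi-m_P\|$. Hence
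\[
J(P,a_P)\le e^{-L/24}J(P,a)+I_P\big((\phi-m_P)/2\big)\le5 .
\]

Let $\Phi_0(x)=a_S$, where $S$ is the smallest member of the family containing $x$. Then $\Phi_0$ is the sum of the functions $(a_P-a_S)\chi_P$ over all $S$ and all successors $P$ of $S$. As $\|a_P-a_S\|\le L$, Lemma~\ref{sparse} gives $\|\Phi_0\|_*\lesssim1$. By the stopping rule and Lebesgue's differentiation theorem, $\|\phi-\Phi_0\|\le8\log10$ almost everywhere on $G\cap Q_0$. So we may take $\Phi=\phi$ on $G$ and $\Phi=\Phi_0$ elsewhere.
\end{proof}

If the bound $4$ for the infimum is replaced by $e^{M^2}$, then H\"older's inequality and Lemma~\ref{lemA} give $\|\Phi\|_*\lesssim M^2$. The next lemma improves this to $M$ when the scalar components of $\phi$ can be extended one at a time. It is the source of the square root in Theorem~\ref{linear}.

\begin{lem}\label{lemB}
Let $M\ge n+2$. Suppose that $I_{Q_0}(\phi)\le2$ and $\inf_{a\in X}I_Q(\phi-a)\le e^{M^2}$ for all $Q$. Suppose also that each $\xi\circ\phi$ with $\|\xi\|\le1$ has an extension with mean oscillation at most $1$ on all cubes. Then $\phi|_{G\cap Q_0}$ has an extension $\Phi$ to $Q_0$ with $\|\Phi\|_*\lesssim M$.
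\end{lem}

\begin{proof}
Let $\theta=e^{-4M}$. The \emph{heavy} cubes of the first generation are the maximal cubes with $\rho\ge\theta$. The \emph{light} cubes of a heavy cube $H$ are its maximal subcubes with $\rho<\theta^2$. The heavy cubes of the next generation are the maximal subcubes, with $\rho\ge\theta$, of these light cubes. They cover at most a fraction $\theta$ of each light cube, so the heavy cubes form a sparse family.

By the density theorem, almost every point of $H$ outside its light cubes belongs to $G$. Likewise, almost every point of $G$ in $Q_0$, or in a light cube, belongs to a heavy cube contained in that cube. For each heavy $H$ define
\[
\psi_H=\begin{cases} m_{\hat P}-m_H&\text{on each light cube $P$ of $H$},\\ \phi-m_H&\text{on the rest of $H$},\\ 0&\text{off $H$},\end{cases}
\qquad\text{and}\qquad \Psi=\sum_H\psi_H .
\]

\emph{Estimate of $\Psi$.} Let $\|\xi\|\le1$ and let $F$ be the given extension of $\xi\circ\phi$. By \eqref{JN}, $|\xi(m_Q)-F_Q|\lesssim M$ whenever $\rho(Q)\ge\theta^2$. This applies to $Q=H$ and $Q=\hat P$. So on $H$ we have $|\xi\circ\psi_H-(F^H-F_H)|\lesssim M$, where $F^H$ is obtained by replacing $F$ with $F_P$ on each light cube $P$ of $H$. The mean oscillations of $F^H$ are at most $1$. Lemma~\ref{sparse} now gives $\|\Psi\|_*\lesssim M$.

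\emph{Estimate of $\phi'=\phi-\Psi$.} It remains to check that Lemma~\ref{lemA} applies to $\phi'/(2M)$. Almost everywhere on $G\cap Q_0$, the sum defining $\Psi$ telescopes to
\[
\phi'=\sum_Hb_H\chi_H .
\]
Here $b_H=m_H$ in the first generation. In later generations $b_H=m_H-m_{\hat P}$, where $P$ is the smallest light cube containing $H$.

By \eqref{jensen}, H\"older's inequality and $M\ge4$, for $A\subset Q\cap G$ we have
\begin{equation}\label{holder}
\int_Ae^{\|\phi-m_Q\|/(2M)}\le e^M\big(|A|/|Q|\big)^{3/4}|Q|.
\end{equation}
Let $P$ be light, and let $H'$ run over the maximal heavy cubes in $P$. Jensen's inequality and \eqref{holder} with $Q=\hat P$ give
\begin{equation}\label{onestep}
\sum_{H'}|H'\cap G|\,e^{\|b_{H'}\|/(2M)}\le\int_{P\cap G}e^{\|\phi-m_{\hat P}\|/(2M)}\le2^ne^M\theta^{3/2}|P|\le\frac\theta2|P|.
\end{equation}
Put $W_H=\sum_{H'\subsetneq H}\|b_{H'}\|\chi_{H'}$, summed over heavy cubes. We claim that if $Q\subset H$ is not contained in a light cube of $H$, then
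\begin{equation}\label{WH}
\int_{Q\cap G}e^{W_H/(2M)}\le|Q\cap G|+\theta|Q| .
\end{equation}
For $Q=H$ the right side is at most $2|H\cap G|$. To prove the claim, keep only $j$ generations in each $W_H$ and use induction on $j$. The case $j=0$ is trivial. By the inductive hypothesis and \eqref{onestep}, each light cube $P\subset Q$ of $H$ contributes at most $\theta|P|$ to the integral, and $W_H=0$ on the rest of $Q$. Monotone convergence gives \eqref{WH}.

For the cubes $Q$ in \eqref{WH} we conclude that $\inf_aI_Q(\phi'/(2M)-a)\le2$. Any other cube $Q$ lies in no heavy cube, or else lies in a light cube of the smallest heavy cube containing it. So $\rho(Q)<\theta$, and $Q\cap G$ is covered, up to a null set, by the maximal heavy cubes $H\subset Q$. There is one vector $a$ such that $\|\phi'-a\|\le\|m_H-m_Q\|+W_H$ on $H\cap G$ for all these $H$. By \eqref{WH}, Jensen's inequality and \eqref{holder},
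\[
I_Q\Big(\frac{\phi'-a}{2M}\Big)\le2I_Q\Big(\frac{\phi-m_Q}{2M}\Big)\le2e^M\theta^{3/4}\le2 .
\]
In the same way, $\|\phi'\|\le\|m_H\|+W_H$ on the first generation gives $I_{Q_0}(\phi'/(2M))\le2I_{Q_0}(\phi)\le4$. Thus $\phi'$ has an extension $\Phi'$ with $\|\Phi'\|_*\lesssim M$, and we take $\Phi=\Psi+\Phi'$.
\end{proof}

\subsection{From dyadic cubes to all cubes}
We now average over translations of the grid, following Garnett and Jones \cite{GJ2}. In the next proposition, $I_Q$ is formed with $G=\Omega$.

\begin{prop}\label{global}
Let $0<\mu\le\infty$ and let $\phi:\Omega\to X$ be continuous. If $\mu<\infty$, assume that $I_Q(\phi)\le2$ whenever $\ell(Q)=\mu$. Assume also one of the following:
\begin{enumerate}
\item[(a)] $M=1$, and $\inf_aI_Q(\phi-a)\le2$ for all cubes $Q$;
\item[(b)] $M\ge n+2$, $\inf_aI_Q(\phi-a)\le e^{M^2}$ for all cubes $Q$, and each $\xi\circ\phi$ with $\|\xi\|\le1$ has an extension with $\BMO(\Rn)$ norm at most $1$.
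\end{enumerate}
Then there is a linear map $T:X^*\to\bmo_\mu(\Rn)$ of norm $\lesssim M$ with $T\xi=\xi\circ\phi$ on $\Omega$.
\end{prop}

\begin{proof}
Let $\mu<\infty$. For $\tau\in[0,\mu)^n$, apply Lemma~\ref{lemA} or Lemma~\ref{lemB} in each cube of the grid with vertices $\tau+\mu\Z^n$. This gives $\Phi^\tau:\Rn\to X$. The constructions involve no choices, only countably many integrals over translated cubes, so $\Phi^\tau(x)$ is measurable in $(\tau,x)$. Let $T\xi$ be the average over $\tau$ of $F^\tau=\xi\circ\Phi^\tau$.

Suppose $\|\xi\|\le1$. Clearly $|T\xi|_Q\lesssim M$ if $\ell(Q)\ge\mu$. Now let $2^{-j-1}\mu\le\ell(Q)<2^{-j}\mu$, $j\ge0$. Let $F_i^\tau$ be obtained by averaging $F^\tau$ over the dyadic cubes of sidelength $2^{-i}\mu$ of the grid, and let $F^\tau_{-1}=0$. Then $|F^\tau-F^\tau_j|_Q\lesssim M$. For $0\le i\le j$, the difference $F_i^\tau-F_{i-1}^\tau$ is bounded by $CM$. It takes the same value at two given points of $Q$, except for a fraction $\lesssim2^{i-j}$ of all $\tau$. So the average of $F_j^\tau$ over $\tau$ varies by at most $CM$ on $Q$. This proves the case $\mu<\infty$.

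If $\mu=\infty$, exhaust $\Omega$ by compact sets $G_1\subset G_2\subset\cdots$ of positive measure. With $G=G_j$ the hypotheses remain true, and $I_Q(\phi)\le2$ for all cubes of some large sidelength $\mu_j$. The argument above gives linear maps $T_j:X^*\to\BMO(\Rn)$ of norm $\lesssim M$ with $T_j\xi=\xi\circ\phi$ on $G_j$. The functions $T_j\xi$ coincide on $G_1$, so they are bounded in $L^2$ of every ball. Let $T\xi$ be their weak limit along a fixed free ultrafilter. This is linear in $\xi$, and weak limits preserve the $\BMO$ bound.
\end{proof}

\subsection{Proof of Theorem~\ref{formula}}
By Proposition~\ref{nec} and Lemma~\ref{reduce}, it suffices to assume $\Gamma_{\lambda,\mu}(\Omega)\le K<\infty$ and to extend each $u\in\Ll$ with $\Lip(u)\le1$ with norm $\lesssim K$.

Let $b$ be a median of $u$ on $Q\cap\Omega$, and let $t>0$. The subsets $A=\{u>b+t\}$ and $B=\{u\le b\}$ of $Q\cap\Omega$ satisfy $|A|\le|B|$ and $\kl(A,B)\ge t$. By \eqref{G1}, $|A|\le2e^{-t/(2K)}|Q|$. The same holds for $\{u<b-t\}$. If $\ell(Q)\ge\mu$, then \eqref{G2} gives $|\{x\in Q\cap\Omega:\hl>t\}|\le e^{1-t/K}|Q|$. By \eqref{tail}, for $C_1\ge10$,
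\begin{equation}\label{moments}
I_Q\Big(\frac{u-b}{C_1K}\Big)\le2\ \text{ for all }Q,\qquad I_Q\Big(\frac{\hl}{C_1K}\Big)\le2\ \text{ if }\ell(Q)\ge\mu .
\end{equation}
Since $|u|\le\hl$, Proposition~\ref{global}(a) applies with $X=\R$ and $\phi=u/(C_1K)$. \qed

\subsection{Linear extension operators}

\begin{prop}\label{core}
Let $\Gamma_{\lambda,\mu}(\Omega)\le K<\infty$ and $N\ge2$. Suppose that for every cube $Q$ with $|Q\cap\Omega|>0$ there are a cube $Q'\supset Q$ and a measurable set $B\subset Q'\cap\Omega$ such that
\[
\frac{|Q'|^2}{|B|}\le N\frac{|Q|^2}{|Q\cap\Omega|},\qquad \diam_{\kl}B\le K\log\frac{e|Q|}{|Q\cap\Omega|}.
\]
Then $\Elin_{\lambda,\mu}(\Omega)\lesssim K\sqrt{\log N}$.
\end{prop}

\begin{proof}
By Lemma~\ref{reduce}, it is enough to extend $\Ll$ linearly. If $\Zl=\varnothing$, then $\mu=\infty$. In that case we extend constants by constants and replace $\Ll$ by the subspace of functions vanishing at a fixed point. Thus $\Lip$ is a norm on $\Ll$.

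Let $X$ be the dual space and let $\iota(x)\in X$ be evaluation at $x$. Then $\|\iota(x)-\iota(y)\|\le\kl(x,y)$ and $\|\iota(x)\|\le\hl(x)$. Put $\phi=\iota/(C_1K)$. If $\|\xi\|\le1$, then $\xi\circ\iota$ lies in the unit ball of $\Ll$. By Theorem~\ref{formula}, for $C_1$ large, $\xi\circ\phi$ has an extension of $\BMO$ norm at most $1$. By \eqref{moments}, $I_Q(\phi)\le2$ when $\ell(Q)=\mu$.

Given $Q$, fix $z\in B$ and let $A=\{x\in Q\cap\Omega:\kl(x,z)>t\}$. If $|A|>0$, then \eqref{G1} in $Q'$ and $|A|\le|Q\cap\Omega|$ give
\[
t\le\diam_{\kl}B+\kl(A,B)\le K\log\frac{e|Q|}{|A|}+K\log\frac{eN|Q|^2}{|A|^2}\le3K\log\frac{eN|Q|}{|A|}.
\]
By \eqref{tail}, $I_Q(\phi-\phi(z))\le1+eN$. So Proposition~\ref{global}(b) applies with $M\approx\sqrt{\log N}$. The restriction of $C_1KT$ to $\Ll\subset X^*$ is the required operator.
\end{proof}

In the plane we will use the following result, which is Theorem~2 together with Proposition~1 in \cite{JL}.

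\begin{known}[J{\o}rgensen--Lang]\label{thmJL}
There is an absolute constant $C$ with the following property. If a geodesic metric space admits a continuous injection into $\R^2$, then for every $s>0$ it can be covered by three families of sets of diameter at most $Cs$, such that distinct sets of the same family are at distance at least $s$.
\end{known}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{linear}]
We may assume that $\Gamma=\Gamma_{\lambda,\mu}(\Omega)\approx E$ is finite. By Proposition~\ref{nec} and Lemma~\ref{plump}, Proposition~\ref{core} applies with $K=C\Gamma$, $Q'=CQ$ and $N=CK^{2n}$. This gives $\Elin\lesssim E\sqrt{\log(2+E)}$ in every dimension.

Let $n=2$. Fix $Q$ with $\rho=|Q\cap\Omega|/|Q|>0$, and put $s=1+\Gamma\log(18^2e/\rho^2)$. By Proposition~\ref{core}, with $Q'=Q$, $N=18$ and $K=C\Gamma$, it suffices to find $B\subset Q\cap\Omega$ with $|B|\ge\rho|Q|/18$ and $\diam_{\kl}B\lesssim s$.

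If $\hl\le s$ on at least half of $Q\cap\Omega$, we take $B=\{x\in Q\cap\Omega:\hl\le s\}$. Otherwise, apply Theorem~\ref{thmJL} to $(\Omega,k)$. The families are countable, and we may take their members closed. For one of the families, the intersections $B_i$ of its members with $\{x\in Q\cap\Omega:\hl>s\}$ have total measure at least $\rho|Q|/6$. Also $\kl(B_i,B_j)\ge s$ for $i\ne j$. If every $B_i$ had measure less than $\rho|Q|/18$, we could group them into two sets, each of measure at least $\rho|Q|/18$. This would contradict \eqref{G1}, by the choice of $s$. So one of the $B_i$ has the required properties.
\end{proof}

\section{Extension from $\ed$-domains}\label{sec-ed}
In the first two subsections, $\Omega$, $\epsilon$, $\delta$ and $\lambda$ are as in Theorem~\ref{main}(i).

\subsection{Level sets of Lipschitz functions}

\begin{lem}\label{john}
{\rm(a)} Let $0<r<\infty$ and $r\le\min\{\delta,\diam\Omega\}$. Every $x\in\Omega$ can be joined in $\Omega$ to a point $p_x$ with $d(p_x)\ge\epsilon r/12$ by a curve whose points $z$ satisfy $|z-x|\le r/6$ and $d(z)\ge\epsilon|z-x|/2$. If $r=\delta$, then $p_x\in\Zl$.

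{\rm(b)} If $p,p'\in\Omega$, $d(p),d(p')\ge s$ and $|p-p'|<\delta$, then $k(p,p')\le4|p-p'|/(\epsilon^2s)$.
\end{lem}

\begin{proof}
(a) Choose $y\in\Omega$ with $|x-y|=r/3$. Follow a curve satisfying \eqref{jones} from $x$ to the first point $p_x$ at distance $r/6$ from $x$. On this arc $|z-y|\ge|x-y|/2$, which gives the estimates. Finally, $\epsilon\delta/12>\sqrt n\lambda/2$.

(b) Join $p$ to $p'$ by a curve satisfying \eqref{jones}. For $z$ on it and $t=\min\{|z-p|,|z-p'|\}$, we have $d(z)\ge\max\{s-t,\epsilon t/2\}\ge\epsilon s/4$.
\end{proof}

\begin{prop}\label{cheeger}
$\Gamma_{\lambda,\delta}(\Omega)\lesssim\epsilon^{-n}$.
\end{prop}

\begin{proof}
Fix a cube $Q$. After a translation and a dilation, it has center $0$ and sidelength $1$. If $Q\subset\Omega$, then \eqref{G1} and \eqref{G2} hold with $K=C$, by Lemma~\ref{reduce}(a) and \eqref{JN}, as in the proof of Proposition~\ref{nec}. So assume $Q\not\subset\Omega$. Then $d(z)\lesssim\br z:=(1+|z|^2)^{1/2}$.

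We use the chordal metric and the spherical measure,
\[
q(x,y)=\frac{|x-y|}{\br x\br y},\qquad d\sigma=\frac{dx}{\br x^{2n}} .
\]
Chordal balls satisfy $\sigma(B_q(z,r))\approx\min\{1,r^n\}$. Put $r(z)=d(z)/\br z^2$. From $d(z)\lesssim\br z$ and $\br y\le\br z+|y-z|$ we get $B_q(z,c\,r(z))\subset B(z,d(z)/2)$.

Let $u\in\Ll$ with $\Lip(u)\le1$, and define
\[
S_t=\bigcup_{z\in\Omega,\ u(z)=t}B_q\big(z,7r(z)/\epsilon\big).
\]
The Vitali covering lemma and \eqref{ball} give
\begin{equation}\label{shadow}
\sigma(S_t)\lesssim\epsilon^{-n}\sigma(\{x\in\Omega:|u(x)-t|\le1\}).
\end{equation}

We claim that $S_t$ contains $\{u>t\}$ or $\{u<t\}$. Let $u(x)>t>u(y)$. Then there is a point $z$ with
\[
u(z)=t,\qquad d(z)\ge\frac\epsilon3\,\frac{|z-x||z-y|}{|x-y|}.
\]
If $|x-y|<\delta$, this follows from \eqref{jones}. If $|x-y|\ge\delta$, take the curves from $x$ and from $y$ given by Lemma~\ref{john}(a) with $r=\delta$. Since $u(p_x)=u(p_y)=0$, one of them, say the first, contains a point $z$ with $u(z)=t$. The inequality then holds because $|z-y|\le\frac76|x-y|$. In either case
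\[
r(z)\ge\frac\epsilon3\,\frac{q(z,x)q(z,y)}{q(x,y)}\ge\frac\epsilon6\min\{q(z,x),q(z,y)\}.
\]
So $x\in S_t$ or $y\in S_t$, which proves the claim.

Let $b$ be a median of $u$ on $\Omega$ with respect to $\sigma$, and let $V(t)=\sigma(\{u>b+t\})$. For $t>0$, the claim and \eqref{shadow} give
\[
V(t+1)\le V(t)\le\sigma(S_{b+t})\le C\epsilon^{-n}\big(V(t-2)-V(t+1)\big).
\]
Iterating, we get $V(t)\lesssim e^{-c\epsilon^nt}$. The same applies to $-u$, and $\sigma$ is comparable to Lebesgue measure on $Q$. So every $A\subset Q\cap\Omega$ of positive measure contains a point where $|u-b|\lesssim\epsilon^{-n}\log(e/|A|)$. Taking for $u$ the function $\kl(\cdot,A)$ minus a constant, and applying this to $A$ and to $B$, we obtain \eqref{G1}.

For \eqref{G2} we have $\delta\le1$, and we take $u=\hl$. If $u(x)>t>0$, the curve of Lemma~\ref{john}(a) with $r=\delta$ contains a point $z$ with $u(z)=t$. Since $\br z\le2\br x$, we get $q(z,x)\le4r(z)/\epsilon$. Thus $\{u>t\}\subset S_t$ for all $t>0$, and the estimate of $V$ holds with $b=0$.
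\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}
For $n=2$, the result follows from Proposition~\ref{cheeger}, Theorem~\ref{formula} and the upper bound in Theorem~\ref{linear}. For $n\ge3$, we verify the hypothesis of Proposition~\ref{core} with $K=C\epsilon^{-n}$ and $N=4$.

Given $Q$, choose a cube $Q'\supset Q$ for which $|Q'\cap\Omega|/|Q'|^2$ is at least half of the supremum of this ratio over all cubes containing $Q$. Then $|aQ'\cap\Omega|\le2a^{2n}|Q'\cap\Omega|$ for $a\ge1$. It suffices to find $B\subset Q'\cap\Omega$ with $|B|\ge|Q'\cap\Omega|/2$ and $\diam_{\kl}B\lesssim\epsilon^{-n}$.

Let $D=\diam(Q'\cap\Omega)$. If $D\ge\delta/2$, use Lemma~\ref{john}(a) with $r=\delta$ and put $u=\hl$. If $D<\delta/2$, use it with $r=D$ and put $u=k(\cdot,p_{x_0})$ for a fixed $x_0\in Q'\cap\Omega$. In both cases
\[
u(p_x)\le t_0:=C\epsilon^{-3},\qquad x\in Q'\cap\Omega .
\]
In the first case $u(p_x)=0$, and in the second this is Lemma~\ref{john}(b).

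Let $t>t_0$. If $x\in Q'\cap\Omega$ and $u(x)>t$, the curve from $x$ to $p_x$ contains a point $z$ with $u(z)=t$. The ball $B(z,\epsilon|z-x|/4)$ lies in $CQ'\cap\Omega$, we have $|u-t|\le1$ on it, and its dilation by $5/\epsilon$ contains $x$. By the Vitali covering lemma,
\[
|\{x\in Q'\cap\Omega:u>t\}|\lesssim\epsilon^{-n}|\{x\in CQ'\cap\Omega:|u-t|\le1\}| .
\]
Integration over $t_0<t<t_0+t_1$ gives
\[
t_1\,|\{x\in Q'\cap\Omega:u>t_0+t_1\}|\lesssim\epsilon^{-n}|CQ'\cap\Omega|\lesssim\epsilon^{-n}|Q'\cap\Omega| .
\]
So for $t_1=C\epsilon^{-n}$, the set $B=\{x\in Q'\cap\Omega:u\le t_0+t_1\}$ fills at least half of $Q'\cap\Omega$. Its $\kl$-diameter is at most $2(t_0+t_1)$, which is $\lesssim\epsilon^{-n}$ because $n\ge3$. \qed

\subsection{Proof of Theorem~\ref{main}(iii)}
The norms of $\bmo(\Rn)$ and $\bmo_\lambda(\Rn)$ are equivalent. By Theorem~\ref{formula} and the upper bounds in Theorem~\ref{linear}, a bounded extension operator exists exactly when $\Gamma=\Gamma_{\lambda,\lambda}(\Omega)<\infty$, and then a linear one exists.

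If $\Gamma<\infty$, then $\Zl\ne\varnothing$ by \eqref{G2}, and \eqref{H} holds by Proposition~\ref{nec}. So $\Omega$ is an $\ed$-domain by Theorem~\ref{GOsharp}, and Lemma~\ref{length} gives $R\lesssim\Gamma^2\lambda$.

Conversely, assume the two geometric conditions. We may suppose that $\delta\le\min\{\lambda,\diam\Omega\}$. Let $\lambda_0=\epsilon\delta/(7\sqrt n)$ and $x\in Z_{\lambda_0}$. Divide a curve of length at most $R$ from $x$ to $\Zl$ into at most $1+2R/\delta$ arcs of length at most $\delta/2$. Replace each interior division point $y$ by the point $p_y\in Z_{\lambda_0}$ of Lemma~\ref{john}(a) with $r=\delta$. Consecutive points are then less than $\delta$ apart, and Lemma~\ref{john}(b) gives $\hl(x)\le H:=C\epsilon^{-3}(1+R/\delta)$. Hence $\hl\le h_{\lambda_0}+H$ and $\kl\le k_{\lambda_0}+2H$ on $\Omega$. By Proposition~\ref{cheeger}, $\Gamma\le\Gamma_{\lambda_0,\delta}(\Omega)+2H<\infty$. \qed

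\section{Sharpness}\label{sec-ex}

\subsection{The bound $\epsilon^{-n}$ and the threshold $\epsilon\delta$}
The exponent $n$ arises as follows. In the domain below, a typical point lies about $\epsilon^{1-n}$ dyadic scales deep, and each scale costs $\epsilon^{-1}$ in the quasihyperbolic metric. The first exponent is the one in the dimension estimates of Koskela and Rohde \cite{KR} for mean porous sets.

\begin{prop}
For every sufficiently large integer $p$ and $\epsilon=2^{-p}$, there is a $(c\epsilon,\infty)$-domain $\Omega$ of diameter $\sqrt n$ such that $E_{\lambda,\mu}(\Omega)\gtrsim\epsilon^{-n}$ for all $0<\lambda\le\mu\le\infty$. Moreover, $E_{\lambda,\mu}(\Omega)=\infty$ if $\sqrt n\,\epsilon\le\lambda\le\mu<\infty$.
\end{prop}

\begin{proof}
For $j\ge2$, let $U_j$ be the set of $x\in(0,1)^n$ such that $\dist(2^jx_i,\Z)<\epsilon$ for at least $n-1$ indices $i$. Put
\[
\Omega=\bigcup_{j\ge2}U_j,\qquad \Omega_l=\bigcup_{2\le j\le l}U_j .
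\]

\emph{Uniformity.} Let $\Sigma_j$ be the union of the edges of the dyadic cubes of sidelength $2^{-j}$ contained in $[2^{-j},1-2^{-j}]^n$. Then $\Sigma_j\subset\Sigma_{j+1}\subset\Omega$ and $d\ge\epsilon2^{-j}$ on $\Sigma_j$. Any $a,b\in\Sigma_j$ are joined in $\Sigma_j$ by a path of length $\lesssim|a-b|+2^{-j}$. Every $x\in\Omega$ is within $C2^{-j}$ of some $x^j\in\Sigma_j$.

Given distinct $x,y\in\Omega$, choose $m\ge2$ with $2^{-m}\approx|x-y|$, and $i\ge m$ with $|x-x^i|\le d(x)/2$. Go from $x$ to $x^i$ along a segment, and then from $x^j$ to $x^{j-1}$ within $\Sigma_j$ for $j=i,\dots,m+1$. Do the same for $y$, and join $x^m$ to $y^m$ within $\Sigma_m$. The resulting curve has length $\lesssim|x-y|$, and $d(z)\gtrsim\epsilon\min\{|z-x|,|z-y|\}$ on it. So $\Omega$ is a $(c\epsilon,\infty)$-domain.

\emph{Distance to the boundary.} If $s$ is not a dyadic rational, then $\dist(2^js,\Z)<\epsilon$ means that the binary digits of $s$ in places $j+1,\dots,j+p$ are equal. So $U_p,U_{2p},\dots$ are independent sets of the same positive measure, and $\Omega$ has full measure in $(0,1)^n$.

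Let $x\in\Omega\setminus\Omega_l$, $l\ge1$, have no dyadic rational coordinate. In each coordinate keep the first $l+p$ digits, and make every later digit differ from the preceding one. The new point lies in no $U_j$. Hence
\begin{equation}\label{digits}
d(x)\le\sqrt n\,\epsilon2^{-l}\quad\text{for almost every }x\in\Omega\setminus\Omega_l .
\end{equation}
With $l=1$ this shows that $\Zl=\varnothing$ for $\lambda\ge\sqrt n\,\epsilon$, which gives the last assertion.

\emph{The lower bound.} Fix $\lambda$ and take $l_0$ large. Let $Q$ have center $(\frac13,\dots,\frac13)$ and sidelength $2^{-l_0-2}$. Define
\[
u(x)=\frac1\epsilon\sum_{l\ge l_0}\min\Big\{1,\ 2^l\dist\big(x,\ \Omega_l\cup(\Rn\setminus\tfrac12Q)\big)\Big\}.
\]
The sum is locally finite in $\Omega$. By \eqref{digits}, $|\nabla u|\lesssim1/d$ almost everywhere, and $u=0$ on $\Zl$ if $l_0$ is large enough. So $\|u\|_\bmolo\lesssim1$ by Lemma~\ref{reduce}(a).

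Let $\kappa>0$ be a small dimensional constant. A point of $Q$ within $\kappa2^{-l}$ of $U_j$, where $j\le l$, satisfies $\dist(2^jx_i,\Z)<\epsilon+\kappa2^{j-l}$ for $n-1$ indices. This is impossible for $j\le l_0$, since then $\dist(2^jx_i,\Z)\ge\frac13-\frac18$ on $Q$. So the fraction of $Q$ within $\kappa2^{-l}$ of $\Omega_l$ is at most
\[
C\sum_{l_0<j\le l}(\epsilon+\kappa2^{j-l})^{n-1}\lesssim(l-l_0)\epsilon^{n-1}+\kappa .
\]
Thus for $0\le l-l_0\le\kappa\epsilon^{1-n}$, the $l$-th term of the sum is at least $\kappa$ on half of $\frac14Q$. Hence $u_Q\gtrsim\epsilon^{-n}$. Since $u$ vanishes on $\Omega\setminus\frac12Q$, every extension of $u$ has mean oscillation $\gtrsim\epsilon^{-n}$ on $Q$.
\end{proof}

\subsection{The exponentials in the converse}

\begin{prop}
Let $0<\lambda\le\infty$ and $0<\eta\le1/4$. There is a domain $\Omega$ with $E_{\lambda,\lambda}(\Omega)\lesssim\log(1/\eta)$ which can be an $\ed$-domain only if $\epsilon\le2\eta$ and $\delta\le4\eta\lambda$.
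\end{prop}

\begin{proof}
For finite $\lambda$ we may assume $\lambda=1$. Let
\[
g(x)=|x_n|-\eta\min\{\max\{x_1,0\},1\},\qquad \Omega=\Rn\setminus\{x: x_1\ge0,\ g(x)\le0\}.
\]
For $s>0$, every curve in $\Omega$ joining the two points $(s,0,\dots,0,\pm2\eta\min\{s,1\})$ has length at least $2s$. Letting $s\to0$ gives $\epsilon\le2\eta$, and letting $s\to\infty$ gives $\delta\le4\eta$.

We have $d\ge g/2$. So moving a point $x$ with $g(x)>0$ a distance $s$ straight away from the hyperplane $\{x_n=0\}$ costs at most $2\log(1+s/g(x))$ in the metric $k$. Let $x,y$ lie in a cube $Q$ of sidelength $\ell$, with $g(x),g(y)>0$. Move both by $s=4\sqrt n\,\ell/\eta$, to points $x'$ and $y'$.

If $\ell\ge\eta$, then $x',y'\in Z_1$. If $x$ and $y$ are on the same side of the hyperplane, then $k(x',y')\le1$ by \eqref{ball}. In the remaining case $|x_n|,|y_n|\le\ell<\eta$, so $x_1,y_1\le\ell/\eta\le s$. We then move $x'$ and $y'$ a distance $2s$ in the negative $x_1$ direction and join the results by a segment. This gives $k(x',y')\lesssim1$. In all cases
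\[
k_1(x,y)\lesssim\log\frac1\eta+\log\Big(1+\frac\ell{g(x)}\Big)+\log\Big(1+\frac\ell{g(y)}\Big),
\]
and for $\ell\ge1$ the first two terms also bound $h_1(x)$, up to a constant. Every $A\subset Q\cap\Omega$ of positive measure contains a point with $g\ge\ell|A|/(4|Q|)$. Hence $\Gamma_{1,1}(\Omega)\lesssim\log(1/\eta)$, and Theorem~\ref{formula} applies.

For $\lambda=\infty$, use $g(x)=|x_n|-\eta\max\{x_1,0\}$. Then points on opposite sides always satisfy $x_1,y_1\le\ell/\eta$, so the case $\ell\ge\eta$ needs no separate treatment.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The cost of linearity in dimensions $n\ge3$}
We prove the last assertion of Theorem~\ref{linear}. The domain consists of thin parallel slabs, connected by tubes according to a graph which expands at every scale. Let $M$ be a large integer and put
\[
m=M^2,\qquad L=4^m,\qquad w=2^{-m},\qquad R=L/w,\qquad K=R/M .
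\]
We will construct a bounded domain for which, when $\lambda=\mu\in\{L/2,\infty\}$,
\begin{equation}\label{goal}
E\lesssim K\qquad\text{and}\qquad \Elin\gtrsim MK .
\end{equation}
Since $\log K\lesssim M^2$, this gives $\Elin\gtrsim E\sqrt{\log(2+E)}$. The upper bound in Theorem~\ref{linear} shows that $E\to\infty$ as $M\to\infty$. Other finite values of $\lambda$ are obtained by dilation.

\subsubsection{The graph}
We use the existence of expanders (see \cite{HLW}): every finite set $J$ carries a graph of degree at most $C$ in which each set $A$ with $\#A\le\#J/2$ has at least $c\,\#A$ neighbors outside $A$. In this graph, nonempty sets $A$ and $B$ are at distance $\lesssim\log(2(\#J)^2/(\#A\,\#B))$.

Let $V=\{0,\dots,2^m-1\}$. Put such a graph on each set $J=V\cap[a2^i,(a+2)2^i)$, where $a\ge0$ and $0\le i\le m$ are integers. Join two points of $V$ by an edge if they are at distance at most $M$ in one of these graphs, and let $\Delta$ be the resulting graph metric on $V$. Each point lies in at most $2(m+1)$ of the sets $J$, so the degrees are at most $e^{CM}$.

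Every interval $I\subset V$ lies in some $J$ with $\#J\le4\,\#I$. Hence, for nonempty $A,B\subset I$,
\begin{equation}\label{expand}
M\Delta(A,B)\lesssim M+\log\frac{(\#I)^2}{\#A\,\#B}.
\end{equation}
In particular, $V$ has $\Delta$-diameter $\lesssim M$. By the bound on the degrees, balls of radius $cM$ contain at most half of $V$. Therefore
\begin{equation}\label{far}
2^{-m}\sum_{v\in V}\Delta(v,y)\gtrsim M,\qquad y\in V .
\end{equation}

\subsubsection{The domain}
Add one more vertex $*=-L$, joined by an edge to $0$. To the vertices we assign the \emph{rooms}
\[
P_v=(v,v+2^{-M})\times(0,L)^{n-1}\ \ (v\in V),\qquad P_*=(-2L,-L+2^{-M})\times(0,L)^{n-1}.
\]
The rooms $P_v$ with $v\in V$ are called \emph{slabs}. Write $\bar v=v+2^{-M-1}$, and number the edges by distinct integers $i\in[1,L-1]$. For the $i$-th edge $\{v,v'\}$, take the polygonal line in the plane $x_2=\dots=x_{n-1}=i$ with successive vertices
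\[
(x_1,x_n)=(\bar v,0),\ (\bar v,-L),\ (\bar v',-L),\ (\bar v',0).
\]
Its open $w$-neighborhood in the maximum norm is a \emph{tube}, and is the union of three boxes. Let $\Omega$ be the union of all rooms and tubes. All the boxes involved, including the rooms, have vertices in $w\Z^n$. Any two of them either intersect or are at distance at least $1/2$. Distinct tubes are disjoint, and this is where $n\ge3$ is used. If $z_v$ denotes the center of $P_v$, then $z_*\in Z_{L/2}\subset P_*$.

Let $g(x)=\min_i\dist(x_i,w\Z)$. By \eqref{convex}, a point $x\in\Omega$ with $g(x)>0$ is at $k$-distance $\lesssim\log(w/g(x))$ from the center of its cell in the grid $w\Z^n$. Again by \eqref{convex}, the center of a cell in $P_v$ is at $k$-distance $\lesssim L2^Mm\lesssim K$ from $z_v$. The axis of a tube has quasihyperbolic length $\lesssim R=KM$, and the centers of the cells in the tube are at bounded $k$-distance from it. Consequently,
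\begin{align}
k(x,z_v)&\lesssim K+\log(w/g(x)),&& x\in P_v,\ v\in V\cup\{*\},\label{k1}\\
k(z_v,z_{v'})&\lesssim KM\Delta(v,v'),&& v,v'\in V,\label{k2}\\
k(x,z_*)&\lesssim Km+\log(w/g(x)),&& x\in\Omega.\label{k3}
\end{align}

\subsubsection{Proof that $E\lesssim K$}
We apply Theorem~\ref{formula}. Let $Q$, $A$, $B$ be as in \eqref{G1}, and put $\ell=\ell(Q)$, $s=\min\{\ell,w\}$ and $\Theta=\log(e|Q|^2/(|A||B|))$. The set $\{g<ts\}$ fills a fraction $\lesssim t$ of $Q$. After passing to subsets of comparable measure, we may therefore assume that $\log(2+s/g)\lesssim\Theta$ on $A\cup B$. We may also assume that each of $A$ and $B$ lies in $P_*$, in the union of the slabs, or in the union of the tubes. We show that $k(A,B)\lesssim K\Theta$.

\emph{Case 1: $\ell\le\sqrt w$.} Points $x\in A$ and $y\in B$ lie in two intersecting boxes, which may coincide. The intersection is a box with sides at least $w$, at distance at most $|x-y|$ from $x$. So it contains a ball $B(z,s/2)$ with $|z-x|\lesssim\ell$. By \eqref{convex}, $k(x,y)\lesssim(\ell/s)\Theta\le K\Theta$.

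\emph{Case 2: $\ell>\sqrt w$ and one of the sets lies in the tubes, or $\ell\ge L/2$ and one of the sets lies in the slabs.} The tubes lie in $\{\dist(x_2,\Z)<w\}$ and the slabs lie in $\{0<x_1<2^m\}$. So the set in question fills a fraction $\lesssim2^{-m/2}$ of $Q$. Hence $\Theta\gtrsim m$, and \eqref{k3} suffices.

\emph{Case 3: all other configurations.} Now $\ell>\sqrt w$. A cube with $\ell<L/2$ cannot meet both $P_*$ and a slab, so both sets lie in $P_*$ or both lie in the slabs. If $A\cup B$ lies in a single room, we use \eqref{k1}. Otherwise $\ell\ge1/2$. Let $I$, $A'$, $B'$ be the sets of $v\in V$ for which $P_v$ meets $Q$, $A$, $B$, respectively. Then $I$ is an interval, $\#I\lesssim\ell$, and
\[
\frac{|A|}{|Q|}\lesssim2^{-M}\frac{\#A'}{\#I},\qquad \frac{|B|}{|Q|}\lesssim2^{-M}\frac{\#B'}{\#I}.
\]
By \eqref{expand}, $M\Delta(A',B')\lesssim\Theta$, and we conclude by \eqref{k1} and \eqref{k2}.

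For \eqref{G2} we have $\ell\ge L/2$. After the same reduction, either $A\subset P_*$ or $|A|\lesssim2^{-m/2}|Q|$. Then \eqref{k1} or \eqref{k3} gives $k(A,z_*)\lesssim K\log(e|Q|/|A|)$. Thus $E\lesssim K$.

\subsubsection{Proof that $\Elin\gtrsim MK$}
For $f:V\to\R$, let $[f]$ be its Lipschitz constant with respect to $\Delta$, and note that $[f]\le2\|f\|_\infty$. Define $\tilde f=f(v)-f(0)$ on $P_v$ and $\tilde f=0$ on $P_*$. On each tube, let $\tilde f$ pass between its two end values linearly in $x_n$ along the part $-L/2\le x_n\le0$ of the first leg, and let it be locally constant elsewhere. Since $d\le w$ on that part, $\tilde f\in\Ll$ and $\Lip(\tilde f)\lesssim[f]/R$. By Lemma~\ref{reduce}(a),
\begin{equation}\label{lift}
\|\tilde f\|_\bmolo\lesssim[f]/(KM).
\end{equation}

For a dyadic interval $I\subset I_0=[0,2^m]$, let $\br F_I$ be the mean of $F$ on $I\times I_0^{n-1}$. This is an average of means over cubes of sidelength $|I|$, so $|\br F_I-\br F_{\hat I}|\lesssim\|F\|_{\BMO(\Rn)}$. We abbreviate the subscript $[v,v+1]$ to $v$. If $F$ equals a constant $a$ on $P_v$, then $M$ steps from $[v,v+2^{-M}]$ to $[v,v+1]$ give $|\br F_v-a|\lesssim M\|F\|_{\BMO(\Rn)}$.

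Let $T$ be a linear extension operator of norm $\tau K$. The linear functionals $\nu_I(f)=\br{T\tilde f}_I+f(0)$ on $\R^V$ satisfy, by \eqref{lift},
\begin{equation}\label{nu}
|\nu_I(f)-\nu_{\hat I}(f)|\lesssim\frac\tau M[f],\qquad |\nu_v(f)-f(v)|\lesssim\tau[f].
\end{equation}

We test these functionals on functions built from the nonlinear extensions. Since $E\lesssim K$, for each $y\in V$ there is a function $F_y$ with $\|F_y\|_{\BMO(\Rn)}\lesssim1/M$ which equals $\Delta(v,y)$ on each slab $P_v$. Define $\psi_I\in\R^V$ by $\psi_I(y)=\br{F_y}_I$. Then
\begin{equation}\label{psi}
\|\psi_I-\psi_{\hat I}\|_\infty\lesssim\frac1M,\qquad \|\psi_v-\Delta(v,\cdot)\|_\infty\lesssim1 .
\end{equation}

Both $\nu_I$ and $\psi_I$ are the averages of their values at the two halves of $I$. Therefore
\begin{equation}\label{identity}
2^{-m}\sum_{v\in V}\nu_v(\psi_v)-\nu_{I_0}(\psi_{I_0})=\sum_{1\le|I|<2^m}\frac{|I|}{2^m}\,(\nu_I-\nu_{\hat I})(\psi_I-\psi_{\hat I}).
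\end{equation}
By \eqref{nu} and \eqref{psi}, the right side has absolute value $\lesssim m\tau/M^2=\tau$. Moreover, $[\psi_v]\lesssim1$ and $|\psi_v(v)|\lesssim1$, so $|\nu_v(\psi_v)|\lesssim1+\tau$. Thus \eqref{identity} gives $\nu_{I_0}(\psi_{I_0})\lesssim1+\tau$.

On the other hand, $\psi_{I_0}$ is the average of the $\psi_v$. So $[\psi_{I_0}]\lesssim1$, and $\psi_{I_0}\ge cM-C$ on $V$ by \eqref{far}. Since $\nu_{I_0}$ is the average of the $\nu_v$, \eqref{nu} gives
\[
\nu_{I_0}(\psi_{I_0})\ge cM-C-C\tau .
\]
For large $M$, the two estimates force $\tau\gtrsim M$. This proves \eqref{goal} and completes the proof of Theorem~\ref{linear}. \qed

\end{document}
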